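\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FSL}{L_{\mathrm{FSL}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title{On the relative Reshetikhin-Turaev invariants of fundamental shadow link pairs far from the complete structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

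\begin{document}
\maketitle

\begin{abstract}
For pairs $(M,L)$ obtained by surgery on a fundamental shadow link, the asymptotic expansion conjecture of Wong and Yang is known when the cone structure is close to the complete structure of $M\setminus L$. We remove this restriction on all the components on which no surgery is done. Their cone angles may lie anywhere in the range given by hyperideal tetrahedra. Thus they may be arbitrarily close to $2\pi$, and the volume may be arbitrarily small. The other components may have arbitrary rational slopes and cone angles up to $2\pi$, provided that the holonomies of their original meridians are small. The bound on these holonomies depends only on the distance to the boundary of the hyperideal range, and not on the link. The main new ingredient is a sharp estimate of the quantum $6j$-symbols with some colors prescribed, which we obtain from a maximum principle for their three-term recursion.
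\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a framed hyperbolic link with $n$ components in a closed oriented $3$-manifold $M$. For odd $r$, let $\mathbf m^{(r)}\in\{0,2,\dots,r-3\}^n$ be a coloring of $L$, and let $\RT_r(M,L,\mathbf m^{(r)})$ be the relative Reshetikhin-Turaev invariant at $q=e^{2\pi\ii/r}$. We assume throughout that the sign $\mu_k$ of $m_k^{(r)}-\frac r2$ is independent of $r$, and that
$$\theta_k^{(r)}=\mu_k\Big(\frac{4\pi m_k^{(r)}}{r}-2\pi\Big)$$
converges to some $\theta_k\in[0,2\pi]$. Write $M^{(r)}$ for $M$ with a hyperbolic cone metric of cone angles $\theta_k^{(r)}$ along $L$. Let $\HH^{(r)}(\gamma_k)$ be the logarithmic holonomy of the $k$-th framing curve, and let $\mathbb T^{(r)}$ be the adjoint twisted Reidemeister torsion of $M^{(r)}\setminus L$ with respect to the meridians of $L$. Wong and Yang proposed the following refinement of their volume conjecture \cite{WY1}.

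\begin{conjecture}[\cite{WY3}]\label{conj}
If the cone manifolds $M^{(r)}$ exist, then
$$\RT_r(M,L,\mathbf m^{(r)})=C_r\frac{e^{\frac12\sum_k\mu_k\HH^{(r)}(\gamma_k)}}{\sqrt{\pm\mathbb T^{(r)}}}\,e^{\frac r{4\pi}(\Vol(M^{(r)})+\ii\CS(M^{(r)}))}\Big(1+O\Big(\frac1r\Big)\Big),$$
where $C_r$ has modulus one and does not depend on the geometric structure.
\end{conjecture}

The case of cone angles $2\pi$ corresponds to the Chen-Yang volume conjecture \cite{CY}. Every closed oriented $3$-manifold is a filling of the complement of a fundamental shadow link $\FSL\subset M_c=\#^{c+1}(S^2\times S^1)$ \cite{CT}. The pairs with $M\setminus L\cong M_c\setminus\FSL$ are therefore the central test case.

Let $u_1,\dots,u_n$ be the meridians of $\FSL$. Wong and Yang \cite{WY1,WY3} treated integral slopes and small cone angles. Pandey and Wong \cite[Theorem 1.3]{PW} proved Conjecture \ref{conj} for arbitrary slopes under two assumptions: all the cone angles are less than $\pi$, and $|\HH(u_k)|<\delta$ for \emph{every} $k$, where $\delta$ depends on the link. The first assumption was recently lifted for integral slopes. Shen \cite{S} did so at cone angle $2\pi$ for long fillings. Meng, Wu, Yang and Yang \cite{MWYY} did so for all cone angles, provided that the volume is close to that of $M\setminus L$. All of these results concern a small neighborhood of the complete structure. This paper is about the second assumption.

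Call a component \emph{unfilled} if its meridian in $M$ is $u_k$, and \emph{filled} otherwise. Let $J$ and $I$ respectively be the sets of unfilled and filled components. For $j\in J$ we have $\HH(u_j)=\ii\theta_j$, so the results above require $\theta_j$ to be close to $0$.

The manifold $M_c$ is cut into its building blocks by $2c$ spheres, each meeting $\FSL$ in three points. We say that $\boldsymbol\theta_J=(\theta_j)_{j\in J}$ is \emph{$\epsilon$-hyperideal} if, on each of these spheres, the cone angles at the points lying on unfilled components add up to less than $2\pi-\epsilon$. The standard cone structure on $M_c$, with cone angles $\boldsymbol\theta_J$ and with cusps along $I$, can be built from hyperideal tetrahedra exactly when this holds for some $\epsilon>0$. Its deformations with $\boldsymbol\theta_J$ fixed are parametrized by $\HH(u_i)$, $i\in I$ (Proposition \ref{geom}). All the cone structures below are taken in this family, which contains the structures considered in \cite{PW}.

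\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$, with the following property. Let $M\setminus L$ be a fundamental shadow link complement. Suppose that $\boldsymbol\theta_J$ is $\epsilon$-hyperideal, and that $(M,L)$ has a cone structure with cone angles $\theta_1,\dots,\theta_n$ such that $|\HH(u_i)|<\delta$ for all $i\in I$.
\begin{enumerate}[(1)]
\item If $\theta_i<2\pi$ for all $i\in I$, then Conjecture \ref{conj} is true.
\item In general, its formula holds after the right hand side is multiplied by
$$\prod_{i\in I,\ \theta_i=2\pi}\Big(1-e^{d_i\HH^{(r)}(\gamma_i)}\Big),\qquad d_i=\min\{m_i^{(r)}+1,\ r-1-m_i^{(r)}\}.$$
\end{enumerate}
\end{theorem}

The factor in (2) is bounded away from $0$ and $\infty$, so the exponential growth rate is always the predicted one. For fixed colors it agrees with the formula of \cite{S}.

The hypothesis can be read off from the slopes. In the complete structure, each cusp of $M\setminus L$ has a cross section tiled by unit squares. Let $\lambda_i\geq1$ be the length of the meridian of $L_i$ on it.

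\begin{theorem}\label{slopes}
For every $\epsilon>0$ there is $\kappa>0$, depending only on $\epsilon$, such that the cone structure exists and the conclusions of Theorem \ref{main} hold whenever $\boldsymbol\theta_J$ is $\epsilon$-hyperideal and $\theta_i\leq\kappa\lambda_i$ for all $i\in I$. In particular, they hold for all $\theta_i\in[0,2\pi]$ if every filling slope has length at least $2\pi/\kappa$.
\end{theorem}

These results contain \cite[Theorems 1.3--1.5]{PW}, and they reach structures that are far from complete. For example, let $\FSL$ be the six-component link obtained by gluing a block to its mirror image. Leave one component unfilled, with cone angle close to $2\pi$, and fill the other five along sufficiently long slopes. Theorem \ref{slopes} applies, although the volume of the cone manifold can be made arbitrarily small.

The bound $2\pi$ on the angle sums cannot be improved. Suppose that three unfilled strands cross one of the spheres with angle sum at least $2\pi$. Then these angles are realized by colors whose sum exceeds $2(r-2)$, and for such colors the invariants vanish. On the other hand, we do not remove the hypothesis on the filled components. Short slopes with large cone angles remain open.

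When $I=\emptyset$, the invariant is a product of quantum $6j$-symbols, and Theorem \ref{main} reduces to their known asymptotics \cite{C,CM}. When $I\neq\emptyset$, one has to sum over all the colors of the filled components. The works above control this sum by the bound of Belletti, Detcherry, Kalfagianni and Yang \cite{BDKY}, which says that the growth rate of a $6j$-symbol is at most the volume $v_8$ of the regular ideal octahedron. That bound is sharp only at the complete structure. We need the following relative version, in which $V$ is the volume function and the notation is that of Section \ref{prelim}.

\begin{theorem}\label{gap}
Let $E$ be a set of edges of a tetrahedron, and let $x^0$ be the signed dihedral angles of a hyperideal tetrahedron, with $x_e^0=0$ for $e\in E$. Let $\mathbf m^{(r)}$ be $r$-admissible colorings with $\frac{2\pi}{r}m_e^{(r)}-\pi\to x_e$, where $x_e=x_e^0$ for $e\notin E$. If $x\neq x^0$, then
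$$\limsup_{r\to\infty}\frac{2\pi}r\log\big|\{6j\}(\mathbf m^{(r)})\big|<V(x^0).$$
\end{theorem}

Belletti and Yang \cite{BY} computed the growth rate when at least one vertex is hyperideal. Theorem \ref{gap} also has to cover the remaining colorings, for which the sum defining the $6j$-symbol can alternate.

\subsection*{Plan of this paper}
Section \ref{prelim} collects the known results that we use. In Sections \ref{comp} and \ref{poisson} we write the surgery formula in a form to which the Poisson summation formula applies, following the method of Ohtsuki \cite{O}. Section \ref{sixj} contains the proof of Theorem \ref{gap}. There we also approximate each $6j$-symbol by an even entire function (Proposition \ref{entire}). In Section \ref{asymp} we identify the critical points with cone structures, and we estimate all the Fourier coefficients and error terms by one inequality (Lemma \ref{key}). The error coming from a block affects only the components that pass through it, which is why our constants do not depend on the link.

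\section{Preliminaries}\label{prelim}

We refer to \cite[Section 2]{PW} for the definitions of the invariants, and we keep the conventions used there. We put $\hbar=2\pi/r$. The symbol $C_r$ denotes a number of modulus one that is independent of the colors and may change from line to line. All estimates are for large $r$.

\subsection{Hyperideal tetrahedra}

Number the vertices of a tetrahedron by $1,\dots,4$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. For $x\in\CC^6$, let $x_{ij}$ be the coordinate attached to the edge joining $i$ and $j$. The Gram matrix $G(x)$ has entries $G_{kk}=1$ and $G_{kl}=-\cos x_{ij}$. Let $A$ be its adjugate matrix. By Jacobi's theorem on minors, every principal $3\times3$ minor of $A$ equals $(\det G)^2$, and
\begin{align}
A_{ij}^2&=A_{ii}A_{jj}-\det G\,\sin^2x_{ij},\label{J1}\\
A_{ii}A_{kl}-A_{ik}A_{il}&=\det G\,(\cos x_{ij}+\cos x_{ik}\cos x_{il}).\label{J2}
\end{align}
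At the vertex $i$, consider the four sums $s=\pm x_{ij}\pm x_{ik}\pm x_{il}$ with an even number of minus signs. They add up to zero, and
\begin{equation}\label{Aii}
A_{ii}=-4\prod_s\cos\frac s2.
\end{equation}
Define the convex sets
\begin{align*}
D_A&=\{x\in\RR^6\mid s\leq\pi\text{ for all four sums at every vertex}\},\\
D_H&=\{x\in\RR^6\mid |x_{ij}|+|x_{ik}|+|x_{il}|<\pi\text{ for every }i\}.
\end{align*}
Then $D_H\subset D_A\subset[-\pi,\pi]^6$. For $x\in D_A$, at most one sum at a vertex is less than $-\pi$. Hence \eqref{Aii} gives the following.
\begin{itemize}
\item $A_{ii}<0$ if and only if $|x_{ij}|+|x_{ik}|+|x_{il}|<\pi$. We call such a vertex \emph{hyperideal}.
\item If $A_{ii}>0$, then $x_{ij}x_{ik}x_{il}<0$, and the corresponding $3\times3$ submatrix of $G$ is positive definite. We call such a vertex \emph{finite}.
\end{itemize}
Conversely, for $x\in[-\pi,\pi]^6$ these two properties imply the four inequalities at $i$, by the spherical triangle inequalities.

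For $x\in D_H$, the numbers $|x_e|$ are the dihedral angles of a truncated hyperideal tetrahedron, and $\det G<0$ \cite{BB}. Let $V(x)>0$ be its volume. The Schl\"afli formula reads
\begin{equation}\label{schlafli}
\frac{\partial V}{\partial x_{ij}}=-\frac{l_{ij}}2,\qquad \sinh l_{ij}=\sin x_{ij}\sqrt{\frac{-\det G}{A_{ii}A_{jj}}},\qquad\cosh l_{ij}=\frac{A_{ij}}{\sqrt{A_{ii}A_{jj}}},
\end{equation}
where $l_e$ is the length of $e$ with the sign of $x_e$. Thus $V$ is analytic on $D_H$, even in each variable, and strictly decreasing in each $|x_e|$. Moreover $l_e=x_et_e(x)$, where $t_e$ is positive, analytic and even in each variable. We use the same letters for the holomorphic extensions to a neighborhood of $D_H$.

\subsection{Quantum $6j$-symbols}

A coloring $\mathbf m\in\{0,\dots,r-2\}^6$ of the edges is \emph{$r$-admissible} if the three colors at each vertex $i$ satisfy the triangle inequalities and have an even sum $2T_i\leq2(r-2)$. Let $Q_1,Q_2,Q_3$ be the half sums of the colors along the three quadrilaterals. With $[k]=\sin k\hbar/\sin\hbar$, the quantum $6j$-symbol is
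\begin{equation}\label{racah}
\{6j\}(\mathbf m)=\prod_{i=1}^4\big(\ii^{\,-T_i}\Delta_i\big)\sum_k\frac{(-1)^k[k+1]!}{\prod_i[k-T_i]!\prod_j[Q_j-k]!},
\end{equation}
where $\Delta_i^2=\prod_{e\ni i}[T_i-m_e]!/[T_i+1]!$ and $\max T_i\leq k\leq\min\{Q_j,r-2\}$.

To a color $m$ we attach the coordinate
$$x(m)=\hbar(m+1)-\pi.$$
Admissible colorings give points of $D_A$. For $x\in D_A$, let $g(x)$ be the largest limit of $\hbar\log|\{6j\}(\mathbf m)|$ along sequences of admissible colorings with $r\to\infty$ and $x(\mathbf m)\to x$. The function $g$ is upper semicontinuous.

Let $\tau_1,\dots,\tau_4$ and $\eta_1,\eta_2,\eta_3$ be the half sums of the numbers $\pi+x_e$ at the vertices and along the quadrilaterals, and let $\eta_4=2\pi$. With $\Lambda$ the Lobachevsky function, put
$$U(x,\xi)=\sum_{i=1}^4\Lambda(\xi-\tau_i)+\sum_{j=1}^4\Lambda(\eta_j-\xi)-\frac12\sum_{i,j=1}^4\Lambda(\eta_j-\tau_i),\qquad\max\tau_i\leq\xi\leq\min\eta_j.$$

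\begin{lemma}\label{known}
\begin{enumerate}[(1)]
\item \textup{(\cite[Lemma A.3]{DKY})} Changing the signs of $x_e$ on the three edges of a face preserves $D_A$ and $g$.
\item \textup{(\cite{BDKY})} For all $x\in D_A$, $g(x)\leq\max_\xi U(x,\xi)$.
\item \textup{(\cite{C,BDKY})} For $x\in D_H$, the function $U(x,\cdot)$ has negative second derivative and an interior maximum, and $g(x)=\max_\xi U(x,\xi)=V(x)$.
\end{enumerate}
\end{lemma}

The next lemma is the Biedenharn-Elliott identity with one color equal to $2$, or equivalently the difference equation of the $q$-Racah polynomials \cite{AW,KR}. The use of this recursion for asymptotics goes back to Schulten and Gordon \cite{SG}; see \cite{TW} for the quantum case.

\begin{lemma}\label{rec}
Fix all the colors except that of the edge $ij$. Let $f(x)$ be the $6j$-symbol as a function of $x=x_{ij}$, extended by zero to the inadmissible colors. At every admissible color,
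\begin{equation}\label{three}
\sin(x-\hbar)R(x+\hbar)f(x+2\hbar)+\sin(x+\hbar)R(x-\hbar)f(x-2\hbar)=2\sin x\,B(x)f(x),
\end{equation}
where $R$ is a square root of $A_{ii}A_{jj}$ and
$$B=A_{ij}-\sin^2\hbar\cos x_{kl}-(1-\cos\hbar)(\cos x_{ik}\cos x_{jk}+\cos x_{il}\cos x_{jl}).$$
\end{lemma}

The signs of the values of $R$ can be changed at will by changing the signs of the values of $f$. About $B$ we use only that it is analytic, even, and equal to $A_{ij}+O(\hbar^2)$.

\subsection{Fundamental shadow links and hyperbolic cone manifolds}

The pair $(M_c,\FSL)$ is glued from $c$ \emph{blocks}. Each block is the double of a truncated tetrahedron along its hexagons, and the edges of the tetrahedra make up the link. For $z\in\CC^n$, let $z_s\in\CC^6$ be the induced labeling of the edges of the $s$-th block.

Suppose that $z_k>0$ and $z_s\in D_H$ for all $k$ and $s$. Then the tetrahedra with angles $z_s$ give a cone structure on $M_c$ with cone angles $2z_k$. There are longitudes $v_k$ and integers $\iota_k$ for which \cite[Section 2.4]{PW}
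\begin{equation}\label{hol}
\HH(u_k)=2\ii z_k,\qquad\HH(v_k)=\frac{\partial\Psi}{\partial z_k},\qquad\text{where }\ \Psi(z)=2\sum_{s=1}^cV(z_s)+\frac\ii2\sum_{k=1}^n\iota_kz_k^2.
\end{equation}
Up to a real constant, $\ii\Psi$ is the Neumann-Zagier potential function.

Write the meridian and the framing curve of $L_k$ as
$$\Upsilon_k=p_ku_k+q_kv_k,\qquad\gamma_k=a_ku_k+b_kv_k,\qquad p_kb_k-q_ka_k=1,$$
with $q_i>0$ for $i\in I$ and $(p_j,q_j)=(1,0)$ for $j\in J$. If the $i$-th component of $\FSL$ consists of $N_i$ edges, then $\lambda_i=|2p_i+\iota_iq_i+\ii q_iN_i|$. At a cone structure, where $\HH(\Upsilon_k)=\ii\theta_k$, we have (\cite{NZ}, \cite[Section 2.2]{PW})
\begin{equation}\label{NZ}
\Vol+\ii\CS=\Psi(z)-\sum_k\frac{\HH(u_k)\HH(v_k)}{4\ii}+\sum_k\frac{\theta_k\HH(\gamma_k)}4+\ii\CS(M_c\setminus\FSL)
\end{equation}
modulo $\ii\pi^2\ZZ$.

\subsection{Twisted Reidemeister torsion}

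By \cite[Theorem 1.1]{WY2}, on the distinguished component of the character variety the torsion with respect to $\Upsilon_1,\dots,\Upsilon_n$ is the function
\begin{equation}\label{torsion}
\mathbb T=\pm2^{3c}\det\Big(\frac{\partial\HH(\Upsilon_k)}{\partial\HH(u_l)}\Big)_{k,l}\prod_{s=1}^c\sqrt{\det G(z_s)}.
\end{equation}
Since $\Upsilon_j=u_j$ for $j\in J$, the determinant may be taken over $k,l\in I$.

\section{Computation of the relative Reshetikhin-Turaev invariants}\label{comp}

Let $X=\hbar(\ZZ+\frac12)$. For $x\in X\cap(-\pi,\pi)$, exactly one of $x$ and $-x$ comes from an even color. We may therefore regard functions of the even colors as even functions on $X\cap(-\pi,\pi)$.

We first normalize the phase of the $6j$-symbol. If $x(\mathbf m)\in D_H$, then all the terms of the sum in \eqref{racah}, and all the numbers $(-1)^{T_i}\Delta_i^2$, have the sign $\varepsilon_r=(-1)^{(r+1)/2}$. For an arbitrary admissible coloring, replace $\ii^{\,-T_i}\Delta_i$ in \eqref{racah} by $|\Delta_i|$ if its square has the sign $\varepsilon_r$, and by $\ii|\Delta_i|$ otherwise. Then multiply by $\varepsilon_r\sqrt r/(2\sin\hbar)$, and call the result $F$.

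Up to a factor depending only on $r$, the function $F$ is the $6j$-symbol with some signs changed. It is positive on $D_H$. We extend it to a function on $X^6$ that is even in each variable and vanishes at the inadmissible colorings and outside $(-\pi,\pi)^6$. Put
$$Z(x)=\exp\Big(\frac\ii{4\hbar}\sum_k\iota_kx_k^2+\frac\ii{2\hbar}\sum_{j\in J}a_jx_j^2\Big)\prod_{s=1}^cF(x_s),\qquad x\in X^n.$$
On even functions on $X\cap(-\pi,\pi)$, define
$$T\phi(x)=e^{\ii x^2/2\hbar}\phi(x),\qquad S_r\phi(y)=\frac1{\sqrt r}\sum_xe^{-\ii xy/\hbar}\phi(x).$$
As in \cite[Section 3]{PW}, present the filling along $\Upsilon_i$ by a chain with framings $a_{i,\zeta},\dots,a_{i,1}$, where $p_i/q_i=a_{i,\zeta}-1/(a_{i,\zeta-1}-\cdots-1/a_{i,1})$ and $\zeta$ depends on $i$. The component $L_i$ is attached at the end of the chain with framing $a_{i,0}$. We may assume that $a_{i,l}\geq2$ for $0<l<\zeta$. Let
$$K_i=T^{a_{i,0}}S_rT^{a_{i,1}}S_r\cdots S_rT^{a_{i,\zeta}},$$
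acting on the $i$-th variable.

\begin{proposition}\label{RTformula}
With $y_k=|x(m_k)|$, we have $\RT_r(M,L,\mathbf m)=C_r\big(\prod_{i\in I}K_i\big)Z(y)$.
\end{proposition}

\begin{proof}
For even colors $m$ and $m'$ with coordinates $x$ and $x'$,
$$q^{\frac{m(m+2)}2}=C_re^{\ii x^2/2\hbar},\qquad(-1)^{\frac m2}q^{\frac{m(m+2)}4}=C_re^{\ii x^2/4\hbar},$$
and $\sin\big(\hbar(m+1)(m'+1)\big)=\varepsilon_r\cos(xx'/\hbar)$. We substitute these into the surgery formula \cite[Proposition 3.1]{PW}. The vertices of the tetrahedra are glued in pairs, so each factor $\ii^{\,-T_i}\Delta_i$ occurs squared. Hence our normalization of these factors changes only $C_r$.
\end{proof}

\section{Poisson summation formula}\label{poisson}

For a rapidly decreasing even function $\phi$ on $\RR$ or on $X$, let
$$P\phi(y)=\sum_{k\in\ZZ}(-1)^k\phi(y+2\pi k),\qquad y\in X\cap(-\pi,\pi).$$
The following form of Gauss sum reciprocity (compare \cite{J}) treats all the slopes at once.

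\begin{proposition}\label{PS}
For every even Schwartz function $\phi$ on $\RR$,
$$K_iP\phi(y)=\frac{C_r}{\sqrt{2\pi\hbar q_i}}\sum_{k\in\ZZ}(-1)^k\int_\RR\phi(x)\exp\Big(\frac{\ii}{2\hbar q_i}\big(p_ix^2-2xy'+b_iy'^2\big)\Big)dx,$$
where $y'=|y+2\pi k|$.
\end{proposition}

\begin{proof}
The function $e^{\ii x^2/2\hbar}$ is $2\pi$-periodic on $X$, so $TP=PT$. For $y\in X$, the function $e^{-\ii xy/\hbar}$ changes sign under $x\mapsto x+2\pi$. Also $\sum_k(-1)^k\phi(\pi+2\pi k)=0$, because $\phi$ is even. Hence
$$S_rP\phi(y)=\frac1{\sqrt r}\sum_{x\in X}e^{-\ii xy/\hbar}\phi(x).$$
By the Poisson summation formula, this equals $P\mathcal S\phi(y)$, where
$$\mathcal S\phi(y)=\frac1{\sqrt{2\pi\hbar}}\int_\RR e^{-\ii xy/\hbar}\phi(x)dx.$$
Therefore $K_iP=PT^{a_{i,0}}\mathcal S\cdots\mathcal ST^{a_{i,\zeta}}$. Carrying out the $\zeta-1$ intermediate Gaussian integrals gives the stated kernel, up to an eighth root of unity. Indeed, the coefficients of $x^2$ and $y'^2$ are the continued fractions $p_i/q_i$ and $a_{i,0}-1/(a_{i,1}-\cdots-1/a_{i,\zeta-1})=b_i/q_i$; see \cite[Sections 2.7 and 2.8]{PW}. The sign of $y'$ is immaterial because $\phi$ is even.
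\end{proof}

\section{Asymptotics of the quantum $6j$-symbols}\label{sixj}

\subsection{Growth rate with some colors prescribed}

We begin with two consequences of the recursion.

\begin{lemma}\label{maxprinciple}
Suppose that admissible colorings with nonzero $6j$-symbols converge to $x$, where $\sin x_{ij}\neq0$. Suppose that each of them maximizes $|\{6j\}|$ as the coordinate of the edge $ij$ varies in a fixed neighborhood of $x_{ij}$. Then $A_{ij}^2\leq\max\{A_{ii}A_{jj},0\}$ at $x$.
\end{lemma}

\begin{proof}
Divide \eqref{three} by the maximal value. If $A_{ii}A_{jj}=0$, then the limit gives $A_{ij}=0$. Otherwise we adjust the signs and pass to a subsequence. We obtain a bounded sequence $(f_k)_{k\in\ZZ}$ with $f_0=1$ and $R(f_{k+1}+f_{k-1})=2A_{ij}f_k$, where $R^2=A_{ii}A_{jj}$. Such a sequence exists only if $A_{ij}/R\in[-1,1]$.
\end{proof}

\begin{lemma}\label{slide}
Let $x,x'\in D_A\cap(-\pi,\pi)^6$ differ only at the edge $ij$. If $A_{ii}A_{jj}>0$ and $\det G\geq0$ on the half-open segment $(x,x']$, then $g(x)\leq g(x')$.
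\end{lemma}

\begin{proof}
Take colorings that realize $g(x)$. The inequalities at the vertices $i$ and $j$ are strict at $x'$. So the color of $ij$ can be moved in steps of $2$, through admissible values, until the coloring is close to $x'$. By \eqref{three}, the first two values of $f$ are obtained from the last two by a product of $O(1/\hbar)$ matrices of size $2\times2$. It suffices to show that this product has norm at most $e^{o(1/\hbar)}$.

Fix a small $\sigma>0$, and take $R$ positive wherever $R^2>0$. Outside the $\sigma$-neighborhoods of $x_{ij}$ and $0$, the matrices are within $O(\hbar)$ of
$$\begin{pmatrix}2A_{ij}/R&-1\\1&0\end{pmatrix}.$$
By \eqref{J1}, this matrix has trace in $[-2,2]$, so its $k$-th power has norm $O(k)$. We group the factors in strings of length $k$, and let $r\to\infty$ and then $k\to\infty$. This shows that these factors contribute $e^{o(1/\hbar)}$.

Each remaining matrix has norm $O(1/|R(t\mp\hbar)\sin(t\pm\hbar)|)$, where $t$ is the running coordinate. By \eqref{Aii}, the denominator is a product of a sine and of square roots of cosines. Their arguments run through arithmetic progressions of step $2\hbar$ or $\hbar$. Since $r$ is odd and the colors are admissible, these arguments stay at distance at least $\hbar/2$ from the zeros. The remaining factors thus contribute at most $\exp\big(O(\sigma|\log\sigma|/\hbar)+O(\log r)\big)$. Now let $\sigma\to0$.
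\end{proof}

The first assertion of the next lemma is part of the classification in \cite{BY}. We include a short proof.

\begin{lemma}\label{hyp}
Let $x\in D_A\cap(-\pi,\pi)^6$ have a hyperideal vertex. Then $\det G<0$, and $A_{ij}>0$ for any two hyperideal vertices $i\neq j$.
\end{lemma}

\begin{proof}
Let $D_i\subset D_A$ be the convex set on which $i$ is hyperideal. A generic point of $D_i$ either lies in $D_H$ or has a finite vertex. In the second case $G$ has a positive definite $3\times3$ submatrix and is not positive semidefinite. So $\det G<0$ in both cases, and $\det G\leq0$ on $D_i$ by continuity. By \eqref{J1}, $A_{ij}$ does not vanish on $D_i\cap D_j$. It equals $4$ at the origin, so it is positive there.

Suppose that $\det G=0$ at $x$. Then $A=-ww^T$ with $Gw=0$, and the nonzero entries of $w$ correspond to the hyperideal vertices. Any two of them have opposite signs, and $Gw=0$ forces at least two. So there are exactly two, say $w_i$ and $w_j$. Then $Gw=0$ gives $G_{ij}=1$, that is, $|x_{kl}|=\pi$. This is a contradiction.
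\end{proof}

\begin{lemma}\label{zero}
Let $x\in D_A$. If $|x_e|=\pi$ for some $e$, or if $\det G(x)\geq0$, then $g(x)\leq0$.
\end{lemma}

\begin{proof}
The eight numbers $\xi-\tau_i$ and $\eta_j-\xi$ add up to $2\pi$, and $\Lambda$ is odd and $\pi$-periodic. It follows that
\begin{equation}\label{vanish}
U=0\quad\text{if two of the }\xi-\tau_i\text{ and two of the }\eta_j-\xi\text{ lie in }\pi\ZZ.
\end{equation}
If $|x_e|=\pi$, we may assume that $x_e=-\pi$ by Lemma \ref{known} (1). Then at each end of $e$ the other two coordinates are equal. So two of the $\tau_i$ and two of the $\eta_j$ coincide, and $\xi$ must be their common value. Now $g(x)\leq0$ by \eqref{vanish} and Lemma \ref{known} (2).

Suppose next that the maximum of $g$ on the compact set $\{x\in D_A\mid\det G\geq0\}$ is positive. Among the maximum points, choose $x$ with $\sum_e|x_e|$ largest. Then all $|x_e|<\pi$. By Lemma \ref{hyp} all $A_{ii}\geq0$, so $G$ is positive semidefinite.

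\smallskip
\noindent\textbf{Case 1: $G$ has rank at least $3$.} We show that some $|x_{ij}|$ can be increased slightly along a segment to which Lemma \ref{slide} applies. This contradicts the choice of $x$.

If the rank is $4$, any edge will do. If it is $3$, then $A=ww^T$ with $Gw=0$. The support of $w$ is the set of finite vertices, and it has at least two elements.

If the support is $\{i,j\}$, then a small change of $x_{ij}$ affects only $G_{kl}$. It preserves the equation $Gw=0$ and the finiteness of $i$ and $j$, as required.

If the support has at least three elements, then $x_{ij}x_{ik}x_{il}<0$ at three vertices. The product over the four vertices is a nonzero square, so the same holds at the fourth. Choose $k\neq l$ with $w_kw_l>0$. Increasing $|x_{ij}|$ slightly increases $G_{kl}$ and makes $G$ positive definite. The new point lies in $D_A$ and all its vertices are finite, as required.

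\smallskip
\noindent\textbf{Case 2: $G$ has rank at most $2$.} Put $\beta_{kl}=\pi+x_{ij}$, so that $G_{kl}=\cos\beta_{kl}$. Then $G$ is the Gram matrix of four distinct points on a circle. Number them cyclically so that the first three arcs satisfy $s_1+s_2\leq\pi$ and $s_2+s_3\leq\pi$, and put $s=s_1+s_2+s_3$.

By Lemma \ref{known} (1), we may assume that $(\beta_{12},\beta_{23},\beta_{34})=(s_1,s_2,s_3)$. The triangle inequalities then give $\beta_{13}=s_1+s_2$ and $\beta_{24}=s_2+s_3$, while $\beta_{14}$ is $s$ or $2\pi-s$. Two of the $\tau_i$ and one of the $\eta_j$ equal $(s+\beta_{14})/2$, so this is the only possible value of $\xi$. Two further $\eta_j$ equal $s$ and $2\pi$. Since $\xi$ is $s$ or $\pi$, \eqref{vanish} applies. Thus $g(x)\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\Pi$ be the set of points of $D_A$ that agree with $x^0$ off $E$. On $\Pi\cap D_H$ we have $g=V<V(x^0)$, except at $x^0$. Suppose that $g\geq V(x^0)$ at some other point of $\Pi$, and take colorings that realize this value. Keep their colors off $E$. Choose the colors on $E$ so as to maximize $|\{6j\}|$ outside a small ball around $x^0$ whose closure lies in $D_H$.

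A subsequence converges to a point $x\in\Pi\setminus\{x^0\}$ with $g(x)\geq V(x^0)>0$. Thus $x\notin D_H$, and Lemma \ref{maxprinciple} applies to every $e\in E$ with $\sin x_e\neq0$. By Lemma \ref{zero}, $\det G<0$ and all $|x_e|<\pi$.

Call an edge \emph{free} if $x_e\neq x_e^0$. If $ij$ is free, then $A_{ij}^2>A_{ii}A_{jj}$ by \eqref{J1}. Lemma \ref{maxprinciple} now gives
$$A_{ij}=0\qquad\text{and}\qquad A_{ii}A_{jj}<0.$$
So a free edge joins a finite vertex to a hyperideal one. A vertex with no free edge is hyperideal. A finite vertex $i$ cannot have two free edges $ij$ and $ik$, since otherwise
$$(\det G)^2=A_{ii}(A_{jj}A_{kk}-A_{jk}^2)=A_{ii}\det G\,\sin^2x_{jk}\leq0.$$

Since $x\notin D_H$, we may assume that $1$ is finite, $2$ is hyperideal and $12$ is free. The edges $13$ and $14$ are not free, so $|x_{13}|+|x_{14}|<\pi$. Adding the $(3,2)$ and $(4,2)$ entries of the equation $GA=\det G\cdot\mathrm{Id}$ gives
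$$(1-\cos x_{12})(A_{23}+A_{24})=(\cos x_{13}+\cos x_{14})A_{22}<0.$$
Say $A_{23}<0$. By Lemma \ref{hyp}, the vertex $3$ is not hyperideal. So it is finite, and its free edge can only be $34$. Hence $A_{34}=0$, the vertex $4$ is hyperideal, and $A_{24}>0$. By \eqref{J2},
$$0<-A_{23}A_{24}=\det G\,(\cos x_{12}+\cos x_{23}\cos x_{24}).$$
The last factor is positive because $|x_{12}|+|x_{23}|+|x_{24}|<\pi$. This contradicts $\det G<0$.
\end{proof}

\subsection{Reflection symmetry}

Let $D_\epsilon\subset D_H$ be the compact set on which $|x_{ij}|+|x_{ik}|+|x_{il}|\leq\pi-\epsilon/2$ at every vertex. In the rest of this section, all the positive constants depend only on $\epsilon$, and $\rho$ and $\eta$ may decrease from line to line.

The approximate evenness in Proposition \ref{reflect} was conjectured by Chen and Murakami \cite{CM}. Versions of it were proved in \cite{S} and \cite{MWYY} by a comparison with the $b$-$6j$ symbols, and were used there to pass the cone angle $\pi$. We use it for the same purpose, and we derive it from the recursion.

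\begin{lemma}\label{interp}
Let $\phi_r$ be uniformly bounded holomorphic functions on a polydisc of radius $\rho$ with real center in $\CC^d$. Suppose that $\phi_r=O(e^{-\eta/\hbar})$ on a real translate of $(2\hbar\ZZ)^d$. Then $\phi_r=O(e^{-\eta'/\hbar})$ on the polydisc of radius $\rho/4$, where $\eta'>0$ depends only on $\rho$, $\eta$ and $d$.
\end{lemma}

\begin{proof}
Let $d=1$. Interpolate $\phi_r$ by a polynomial at the $k=\lfloor\sigma/\hbar\rfloor$ lattice points nearest to the center, where $\sigma$ is small. On the smaller disc, the remainder is $O(2^{-k})$ by Hermite's formula. The moduli of the Lagrange basis polynomials add up to at most $(\rho/2\hbar)^{k-1}/(k-1)!$, which is $O(e^{\eta/2\hbar})$ for small $\sigma$. This proves the case $d=1$. In general, treat one variable at a time.
\end{proof}

\begin{proposition}\label{reflect}
There are $\rho,\eta>0$ with the following property. Let $x^0\in D_\epsilon$ vanish on $E$. On the polydisc of radius $\rho$ around $x^0$ there are holomorphic functions $H_r$, even in $z_e$ for each $e\in E$, such that
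\begin{equation}\label{WKB}
H_r(z)=2^{-\frac32}\big(-\det G(z)\big)^{-\frac14}e^{V(z)/\hbar}\big(1+O(\hbar)\big).
\end{equation}
Moreover, $F=H_r\cdot(1+O(e^{-\eta/\hbar}))$ at those points of $X^6$ in the polydisc whose coordinates off $E$ come from even colors.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Interpolation at the even colors.} On compact subsets of $(0,\pi)$ and of $(\pi,2\pi)$, the quantum dilogarithm extends $\prod_{j\leq k}|2\sin j\hbar|$ to a holomorphic function of $t=k\hbar$. This function has the form $\hbar^{-1/2}(a(t)+O(\hbar))e^{-\Lambda(t)/\hbar}$ with $a\neq0$ \cite[Section 2.6]{PW}. Let $\xi^0$ be the maximum point of $U(x^0,\cdot)$. Near $(x^0,\xi^0)$, the terms of the sum defining $F$, which are all positive, are therefore the values at $\xi=k\hbar$ of a holomorphic function $h_r(z,\xi)$. Up to a power of $\hbar$, it equals $(a(z,\xi)+O(\hbar))e^{U(z,\xi)/\hbar}$ with $a\neq0$. For a small $\sigma>0$, put
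$$H_r(z)=\frac1\hbar\int_{\xi^0-\sigma}^{\xi^0+\sigma}h_r(z,\xi)\,d\xi.$$

By Lemma \ref{known} (3), the terms outside this interval are exponentially smaller than $e^{V/\hbar}$. Move its endpoints to nearby points of $X$. By the residue theorem, the remaining sum differs from the integral by the integrals of $\hbar^{-1}h_r/(e^{\mp2\pi\ii\xi/\hbar}-1)$ over the upper and lower halves of the boundary of a thin rectangle. These are also exponentially smaller. Hence $F=H_r(1+O(e^{-\eta/\hbar}))$ at the even colorings near $x^0$.

For complex $z$ near $x^0$, the saddle point method gives an expansion of the form \eqref{WKB}, with a leading coefficient that depends analytically on the point of $D_H$. This coefficient is computed in \cite[Theorem 2]{CM}; see also \cite[Lemmas 3.4 and 3.6]{WY3}. The factors $e^{\pm l_e/2}$ of the unshifted formula are absorbed by the shift $m\mapsto m+1$ in $x(m)$. The constants are uniform because $D_\epsilon$ is compact.

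\smallskip
\noindent\textbf{Step 2: The recursion for $H_r$.} Fix $e=ij\in E$, and divide the recursion \eqref{three} for $F$ by $F(x)\sin x$. By \eqref{WKB}, the two terms on the left become
$$\pm\sqrt{A_{ii}A_{jj}}\,\frac{\sin(x-\hbar)}{\sin x}e^{-l_e}+O(\hbar)\qquad\text{and}\qquad\pm\sqrt{A_{ii}A_{jj}}\,\frac{\sin(x+\hbar)}{\sin x}e^{l_e}+O(\hbar).$$
Both are bounded away from zero for $x\in X$. With two plus signs, their sum is $2A_{ij}+O(\hbar)$ by \eqref{schlafli}. So no other choice of signs is possible, and $R$ is the positive square root. It is holomorphic and even.

Now substitute $H_r$ for $f$ in \eqref{three}, and divide the difference of the two sides by $H_r$. The result is bounded and holomorphic, and it is exponentially small at the even colorings. By Lemma \ref{interp}, it is exponentially small on a smaller polydisc.

\smallskip
\noindent\textbf{Step 3: Evenness.} Fix real values of the other variables. Let $\phi(t)$ be $H_r$ as a function of $t=z_e$, and let $\psi(t)=\phi(-t)$. Equation \eqref{three} is invariant under $x\mapsto-x$, so both functions satisfy it up to $O(e^{(V(t)-\eta)/\hbar})$. For $t\in\frac\hbar2+2\hbar\ZZ$, consider the Wronskian
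$$\omega(t)=\frac{R(t+\hbar)}{\sin(t+\hbar)}\big(\phi(t+2\hbar)\psi(t)-\phi(t)\psi(t+2\hbar)\big).$$
Then
$$\omega(t)=O(\hbar^{-1}e^{2V(t)/\hbar}),\qquad\omega(t)-\omega(t-2\hbar)=O(\hbar^{-2}e^{(2V(t)-\eta)/\hbar}).$$
For $|t|\leq\rho/2$, add up these differences from $t$ outwards to $\pm3\rho/4$. Since $V$ is strictly decreasing in $|t|$, we find that $\omega(t)e^{-2V(t)/\hbar}$ is exponentially small. Hence $\phi/\psi$ is constant on this part of the lattice, up to an exponentially small error.

By \eqref{WKB}, $\phi/\psi$ is bounded and holomorphic, and it equals $1$ at $t=0$. We apply Lemma \ref{interp}, first in $t$ and then in all six variables. It shows that $\phi/\psi-1$ is exponentially small on a polydisc. Finally, we replace $H_r$ by its average over the sign changes of the variables in $E$.
\end{proof}

\subsection{Approximation by entire functions and convexity}

Fix a nonempty set $E$, and a convergent sequence of even colors on the edges not in $E$. Let $x^0$ be the point that has these coordinates off $E$ and vanishes on $E$. It depends on $r$, and we assume that it lies in $D_\epsilon$. Regard $F$, $H_r$ and $V$ as functions of the variables in $E$, and put $V_0=V(x^0)$.

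\begin{proposition}\label{entire}
There are $\delta_0,\eta,\beta>0$, depending only on $\epsilon$, and functions $\Phi$ on $\CC^E$ with the following properties. Each $\Phi$ is a Gaussian times a polynomial and is even in each variable, and:
\begin{enumerate}[(1)]
\item $|F(x)-\Phi(x)|\leq e^{(V_0-\eta-\beta|x|^2)/\hbar}$ for all $x\in X^E$;
\item $\Phi(z)$ has the expansion \eqref{WKB} for $|z|_\infty\leq2\delta_0$;
\item for $|z|_\infty\leq\delta_0$ and all $\xi\in\RR^E$,
$$|\Phi(z+\xi)|=O\Big(e^{(\Re V(z)+\xi\cdot\Re\nabla V(z)-\beta|\xi|^2)/\hbar}\Big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w_e=\frac12\sqrt{t_e(x^0)}\,z_e$, so that $V=V_0-\sum w_e^2+O(|w|^4)$. Write $H_r=e^{(V_0-\sum w_e^2)/\hbar}h$. Choose $\rho$ so small that, on the ball $\mathcal B=\{|w|\leq\rho\}$, the matrix $\Re\Hess V$ is uniformly negative definite and $h=O(e^{\rho^2/8\hbar})$. Let $Q$ be the sum of the Taylor terms of $h$ of degree less than $d=\lceil2\rho^2/\hbar\rceil$, and put
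$$\Phi=e^{(V_0-\sum w_e^2)/\hbar}Q.$$
The Cauchy estimates and the Schwarz lemma on complex lines through the origin give, for all $w\in\CC^E$,
$$|Q-\mathbf 1_{\mathcal B}h|\leq(d+1)\sup_{\mathcal B}|h|\cdot(|w|/\rho)^{2\rho^2/\hbar}.$$
We have $-\Re\sum w_e^2=2|\Im w|^2-|w|^2$, and $s-\log s\geq\frac12+\frac s4$ for $s=|w|^2/\rho^2$. Therefore
\begin{equation}\label{taylor}
|\Phi-\mathbf 1_{\mathcal B}H_r|\leq\exp\frac1\hbar\Big(V_0-\frac{\rho^2}4+2|\Im w|^2-\frac{|w|^2}4\Big).
\end{equation}

For $\delta_0$ small, \eqref{taylor} gives (2). For $\delta_0$ and $\beta$ small, the right hand side of \eqref{taylor} at $z+\xi$ satisfies the bound in (3). So does $\mathbf 1_{\mathcal B}H_r$, because $\Re V$ is uniformly concave in the real directions on $\mathcal B$. This proves (3).

Finally, $|F-\mathbf 1_{\mathcal B}H_r|\leq e^{(V_0-2\eta)/\hbar}$ on $X^E$ for a small $\eta$. Inside $\mathcal B$ this is Proposition \ref{reflect}. Outside $\mathcal B$ it follows from Theorem \ref{gap}, and the bound is uniform because $g$ is upper semicontinuous and $D_A$ and $D_\epsilon$ are compact. The difference vanishes outside $(-\pi,\pi)^E$. Together with \eqref{taylor}, this gives (1) for small $\eta$ and $\beta$.
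\end{proof}

\section{Asymptotics of the invariants}\label{asymp}

From now on $\boldsymbol\theta_J$ is $\epsilon$-hyperideal. We decrease $\delta_0$ several times, always in a way that depends only on $\epsilon$. In particular, we assume that
\begin{equation}\label{small}
12\pi\delta_0\leq\eta.
\end{equation}

\subsection{Critical points and critical values}

\begin{proposition}\label{geom}
Let $z\in\CC^n$. Suppose that $(2z_j)_{j\in J}$ is an $\epsilon$-hyperideal tuple of cone angles, and that $|z_i|\leq\delta_0$ for $i\in I$. Then $M\setminus L$ has a hyperbolic structure, depending analytically on $z$, whose logarithmic holonomies are given by \eqref{hol}.
\end{proposition}

\begin{proof}
First let $z$ be real, with all $z_s\in D_H$, and orient $\FSL$. Represent the vertices of a hyperideal tetrahedron by unit spacelike vectors $\mathbf v_1,\dots,\mathbf v_4$. To an edge oriented from $i$ to $j$, assign the light-like vector $\mathbf v_i+e^{l_{ij}}\mathbf v_j$. It represents an endpoint of the line containing the edge, or the cusp point if the angle is zero. These six points are distinct and depend analytically on $z_s$. They span an ideal octahedron, which is regular when $z_s=0$.

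At a vertex with angles $a,b,c$, the three face planes cut out a circular triangle on the sphere at infinity. The circle through its corners meets its sides at the angles $\frac12(\pi-a-b+c)$ and so on. By analyticity, every dihedral angle of the octahedron is therefore of the form $\frac12(\pi\pm a\pm b\pm c)$. On $D_H$ these numbers lie in $(0,\pi)$, so the octahedron remains strictly convex. The $2c$ octahedra are glued in the same pattern as in the complete structure. Cutting each of them into four tetrahedra gives a positively oriented solution of Thurston's gluing equations.

The shapes of the tetrahedra in the $s$-th block are analytic functions of $z_s$ alone. They extend holomorphically to a neighborhood of $D_\epsilon$ that depends only on $\epsilon$, and their imaginary parts remain positive there. The gluing equations and \eqref{hol} hold for small positive $z$, with a suitable orientation of $\FSL$. By the identity theorem, they hold throughout.
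\end{proof}

By \cite[Chapter 4]{T}, if $\HH(\Upsilon_k)=\ii\theta_k$ for all $k$, then the completion of this structure is a cone structure on $(M,L)$ with cone angles $\theta_k$. It has a cusp where $\theta_k=0$. Formulas \eqref{NZ} and \eqref{torsion} hold on this family by analytic continuation.

For $y\in\RR^n$, put $z_j=y_j$ for $j\in J$, and consider the following function of $(z_i)_{i\in I}$:
$$W_y(z)=\Psi(z)+\sum_{i\in I}\frac\ii{q_i}\big(p_iz_i^2-2z_iy_i+b_iy_i^2\big)+\ii\sum_{j\in J}a_jy_j^2.$$

\begin{proposition}\label{crit}
There is $\kappa>0$, depending only on $\epsilon$, with the following property. Suppose that $(2|y_j|)_{j\in J}$ is $\epsilon$-hyperideal and that $|y_i|\leq\kappa\lambda_i$ for $i\in I$. Then $W_y$ has a unique critical point $z(y)$ with all $|z_i|\leq\delta_0$. The critical value $\mathcal V(y)$ is analytic and even in each variable. If all $y_k\geq0$, then:
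\begin{enumerate}[(1)]
\item $z(y)$ gives a cone structure on $(M,L)$ with cone angles $2y_k$, and $\mathcal V(y)$ equals its $\Vol+\ii\CS$ up to the constant $\ii\CS(M_c\setminus\FSL)$;
\item $\partial\mathcal V/\partial y_k=\HH(\gamma_k)$ for all $k$;
\item for $i\in I$, we have $z_i(y)=0$ if $y_i=0$, and $-2\delta_0\leq\Re\HH(\gamma_i)<0$ if $y_i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{hol},
\begin{equation}\label{dW}
\frac{\partial W_y}{\partial z_i}=\frac1{q_i}\big(\HH(\Upsilon_i)-2\ii y_i\big).
\end{equation}
So the critical point equations are the cone angle equations. By \eqref{schlafli}, they can be written as
\begin{equation}\label{fixed}
z_i=\frac{2y_i}{\Lambda_i(z)},\qquad\Lambda_i(z)=2p_i+\iota_iq_i+\ii q_i\sum_et_e,
\end{equation}
where the sum is over the $N_i$ edges of the $i$-th component.

Near $D_\epsilon$, the functions $t_e$ and their derivatives are bounded, and $\Re t_e$ is bounded below by a positive constant. Hence there is $C$, depending only on $\epsilon$, such that
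\begin{equation}\label{lambda}
\Im\Lambda_i>0,\qquad\lambda_i/C\leq|\Lambda_i|\leq C\lambda_i,\qquad|\Lambda_i(z)-\Lambda_i(z')|\leq C\lambda_i|z-z'|_\infty.
\end{equation}
For small $\kappa$, the right hand side of \eqref{fixed} is thus a contraction of the polydisc into its interior, in the maximum norm. This gives existence, uniqueness and analyticity. Evenness follows from that of $\Psi$.

At the critical point, $\HH(v_i)=2\ii(y_i-p_iz_i)/q_i$ and $\HH(\gamma_i)=2\ii(b_iy_i-z_i)/q_i$. Therefore
$$-\frac{\HH(u_i)\HH(v_i)}{4\ii}+\frac{y_i\HH(\gamma_i)}2=\frac\ii{q_i}\big(p_iz_i^2-2z_iy_i+b_iy_i^2\big).$$
For $j\in J$, the same expression equals $\ii a_jy_j^2$. So (1) follows from \eqref{NZ}. Differentiating $W_y$ in $y_k$ gives (2). Finally, $\Re\HH(\gamma_i)=2\Im z_i/q_i$, so (3) follows from \eqref{fixed} and \eqref{lambda}.
\end{proof}

\subsection{The main estimate}

Assume that $\theta_i\leq\kappa\lambda_i$ for all $i\in I$, and let $y_k=|x(m_k^{(r)})|$. Then $y_k<\pi$ and $y_k\to\theta_k/2$. Apply Proposition \ref{entire} to each block $s$, taking for $E$ the set of its edges on filled components. This gives a function $\Phi_s$. If $E=\emptyset$, put $\Phi_s=F$, which satisfies \eqref{WKB} by Proposition \ref{reflect}.

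Write $F=\Phi_s+(F-\Phi_s)$ in each block, and expand the product. We obtain $Z=\sum_SZ_S$, where $S$ is the set of blocks in which $F-\Phi_s$ is taken. Since $Z$ vanishes outside $(-\pi,\pi)^n$, Proposition \ref{RTformula} gives
\begin{equation}\label{expand}
\RT_r(M,L,\mathbf m^{(r)})=C_r\sum_S\Big(\prod_{i\in I}K_iP\Big)Z_S(y),
\end{equation}
where each $K_iP$ acts on the $i$-th variable.

Let $I_S$ be the set of filled components that meet a block of $S$, and let $I'=I\setminus I_S$. Note that $|I_S|\leq6|S|$. The function $Z_S$ is an even Schwartz function of each variable in $I'$, so Proposition \ref{PS} applies to these variables. For $\mathbf k\in\ZZ^{I'}$, put $y_i'=|y_i+2\pi k_i|$; then $y_i'\geq y_i$. The corresponding Fourier coefficient is
$$\widehat Z_S(\mathbf k)=\int_{\RR^{I'}}Z_S(x)\prod_{i\in I'}\frac{(-1)^{k_i}}{\sqrt{2\pi\hbar q_i}}\exp\Big(\frac\ii{2\hbar q_i}\big(p_ix_i^2-2x_iy_i'+b_iy_i'^2\big)\Big)dx_i.$$
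It still depends on the lattice variables $x_i\in X$, $i\in I_S$.

Fix $\sigma\in(0,\kappa/2)$ such that $\sigma<2\pi-\theta_i$ whenever $\theta_i<2\pi$. Define $\tilde y$ by
$$\tilde y_i=\min\{y_i',\,y_i+\sigma\}\quad(i\in I'),\qquad\tilde y_i=0\quad(i\in I_S),\qquad\tilde y_j=y_j\quad(j\in J).$$
Proposition \ref{crit} applies to $\tilde y$. Put $\tilde z=z(\tilde y)$. In this structure, the filled components that meet $S$ are cusps. The integrand is entire in the variables in $I'$ and has Gaussian decay. We may therefore move the domain of integration to $x_i=\tilde z_i+\xi_i$ with $\xi_i\in\RR$. For $i\in I_S$ we have $\tilde z_i=0$, and we write $\xi_i=x_i$. From here on, the implied constants may depend on the pair and on the limiting cone angles.

\begin{lemma}\label{key}
On the new domain, the integrand of $\widehat Z_S(\mathbf k)$ is bounded by a constant times
$$\hbar^{-|I'|/2}\exp\frac1{2\hbar}\Big(\Re\mathcal V(\tilde y)+\sum_{i\in I'}(y_i'-\tilde y_i)\frac{\partial\Re\mathcal V}{\partial y_i}(\tilde y)-2\eta|S|-2\beta|\xi|^2\Big).$$
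\end{lemma}

\begin{proof}
For $s\notin S$, use Proposition \ref{entire} (3) at $\tilde z_s$. For $s\in S$, the filled coordinates of $\tilde z_s$ vanish, and so do the corresponding derivatives of $V$. Hence Proposition \ref{entire} (1) gives a bound of the same form, with the extra factor $e^{-\eta/\hbar}$. The real parts of the quadratic terms in the exponent are affine functions of $\xi$.

Replace $y'$ by $\tilde y$ for the moment. Multiplying these bounds gives the exponent
$$\frac1{2\hbar}\Big(\Re W_{\tilde y}(\tilde z)+\xi\cdot\Re\nabla W_{\tilde y}(\tilde z)-2\eta|S|-2\beta|\xi|^2\Big),$$
and $\nabla W_{\tilde y}(\tilde z)=0$. Restoring $y'$ adds $\sum_{i\in I'}2(y_i'-\tilde y_i)\Im\tilde z_i/q_i$ inside the bracket. Since $2\Im\tilde z_i/q_i=\Re\HH(\gamma_i)$, this is the stated term.
\end{proof}

\subsection{Estimate of the error term and of the other Fourier coefficients}

We call $\widehat Z_\emptyset(\mathbf k)$ a \emph{leading} coefficient if $k_i=0$ whenever $\theta_i<2\pi$, and $k_i\in\{0,-1\}$ whenever $\theta_i=2\pi$.

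\begin{proposition}\label{error}
There is $\eta'>0$ such that
$$\RT_r(M,L,\mathbf m^{(r)})=C_r\sum_{\mathrm{leading}}\widehat Z_\emptyset(\mathbf k)+O\big(e^{(\Re\mathcal V(y)-\eta')/2\hbar}\big).$$
\end{proposition}

\begin{proof}
If $y_i'>\tilde y_i$, then $\tilde y_i\geq\sigma$. In that case $\partial\Re\mathcal V/\partial y_i$ is negative and bounded away from zero, by Proposition \ref{crit}. So the bounds of Lemma \ref{key} can be summed over $\mathbf k$. They can also be integrated and summed over $\xi$. The entries of the matrices $K_i$, $i\in I_S$, are bounded by a power of $r$. It thus suffices to show that
$$\Re\mathcal V(\tilde y)-2\eta|S|\leq\Re\mathcal V(y)-2\eta'$$
for all the terms other than the leading ones.

By Proposition \ref{crit}, $\Re\mathcal V$ decreases in each $y_i\geq0$, $i\in I$, at a rate of at most $2\delta_0$. We have $\tilde y_i\geq y_i$ on $I'$ and $y_i<\pi$ on $I_S$. Hence, by \eqref{small},
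$$\Re\mathcal V(\tilde y)\leq\Re\mathcal V(y)+2\pi\delta_0|I_S|\leq\Re\mathcal V(y)+\eta|S|.$$
This settles the case $S\neq\emptyset$.

If $S=\emptyset$ and $\mathbf k$ is not leading, then $\tilde y_i=y_i+\sigma$ for some $i$, by the choice of $\sigma$. Since $\Re\mathcal V$ is strictly decreasing, $\Re\mathcal V(y)-\Re\mathcal V(\tilde y)$ is then bounded below by a positive constant.
\end{proof}

\subsection{Asymptotics of the leading Fourier coefficients}

Let $\mathbb T(y)$ be the torsion at $z(y)$. We choose its square root continuously in $y$.

\begin{proposition}\label{leading}
For a leading coefficient, with $y_j'=y_j$ for $j\in J$,
$$\widehat Z_\emptyset(\mathbf k)=C_r\frac{(-1)^{\sum k_i}}{\sqrt{\pm\mathbb T(y')}}\,e^{\mathcal V(y')/2\hbar}\big(1+O(\hbar)\big),$$
where $C_r$ does not depend on $\mathbf k$.
\end{proposition}

\begin{proof}
Here $\tilde y=y'$. By Lemma \ref{key}, we may restrict the integral to $|\xi|_\infty\leq\delta_0$. There, by Proposition \ref{entire} (2), the integrand is
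$$\prod_{i\in I}\frac{(-1)^{k_i}}{\sqrt{2\pi\hbar q_i}}\prod_{s=1}^c2^{-\frac32}\big(-\det G(z_s)\big)^{-\frac14}\cdot e^{W_{y'}(z)/2\hbar}\big(1+O(\hbar)\big),\qquad z=\tilde z+\xi.$$
The matrix $\Re\Hess W_{y'}$ is negative definite. By the saddle point method, the integral equals the value of the integrand at $\tilde z$ times $(4\pi\hbar)^{|I|/2}\det(-\Hess W_{y'})^{-1/2}(1+O(\hbar))$. By \eqref{dW},
$$\frac{\partial^2W_{y'}}{\partial z_i\partial z_{i'}}=\frac{2\ii}{q_i}\frac{\partial\HH(\Upsilon_i)}{\partial\HH(u_{i'})}.$$
The factors $2/q_i$ and the powers of $\pi\hbar$ cancel, and \eqref{torsion} gives the result.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{slopes}]
The cone structures exist by Proposition \ref{crit}. We have $y_k=|\frac12\theta_k^{(r)}+\mu_k\hbar|$. The functions $\mathcal V$ and $\mathbb T$ are even and analytic, so Proposition \ref{crit} (2) gives
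$$\frac{\mathcal V(y)}{2\hbar}=\frac r{4\pi}\mathcal V\Big(\frac{\boldsymbol\theta^{(r)}}2\Big)+\frac12\sum_k\mu_k\HH^{(r)}(\gamma_k)+O(\hbar),\qquad\mathbb T(y)=\mathbb T^{(r)}\big(1+O(\hbar)\big).$$
By Propositions \ref{crit} (1) and \ref{leading}, $\widehat Z_\emptyset(\mathbf 0)$ is then the right hand side of Conjecture \ref{conj}. If all $\theta_i<2\pi$, this is the only leading coefficient, and Proposition \ref{error} completes the proof.

If $\theta_i=2\pi$ and $k_i=-1$, then $y_i'-y_i=2(\pi-y_i)=2\hbar d_i$, which tends to zero. For a leading $\mathbf k$, let $d$ be the sum of the $d_i$ with $k_i=-1$. Proposition \ref{leading} gives
$$\frac{\widehat Z_\emptyset(\mathbf k)}{\widehat Z_\emptyset(\mathbf 0)}=e^{O(\hbar d^2)}\prod_{k_i=-1}\big(-e^{d_i\HH^{(r)}(\gamma_i)}\big)=\prod_{k_i=-1}\big(-e^{d_i\HH^{(r)}(\gamma_i)}\big)+O(\hbar).$$
The last step uses that $\hbar d\to0$, and that $\Re\HH^{(r)}(\gamma_i)$ is negative and bounded away from zero. Summing over the leading $\mathbf k$ gives the factor in Theorem \ref{main} (2), up to $O(\hbar)$. That factor is bounded away from zero, so the relative error is $O(1/r)$. Proposition \ref{error} again completes the proof.
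\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta\leq\min\{\delta_0,\kappa/C\}$, where $C$ is as in \eqref{lambda}. The given cone structure solves \eqref{fixed} with $2y=\boldsymbol\theta$ and $|z_i|<\delta$. Hence $\theta_i=|z_i\Lambda_i|\leq\kappa\lambda_i$ for all $i\in I$. By the uniqueness in Proposition \ref{crit}, it is the structure to which Theorem \ref{slopes} applies.
\end{proof}

\end{document}
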